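\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fe}{{\mathcal F}}
\newcommand{\Ke}{{\mathcal K}}
\newcommand{\Le}{{\mathcal L}}
\newcommand{\Se}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Str}{{\bf Str}\,}
\newcommand{\sE}{{\sf E}}
\newcommand{\sN}{{\sf N}}
\newcommand{\sC}{{\sf C}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{map}
\numberwithin{equation}{section}

\begin{document}

\title{Reflections and the necessity of supercompact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a supercompact cardinal exists if and only if every
localization of groups whose local objects are defined by a $\Pi_1$ formula
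without parameters is a localization with respect to a set of homomorphisms.
With $\Sigma_1$ in place of $\Pi_1$, the statement is equivalent to the
existence of an $\omega_1$-strongly compact cardinal, and so is its analogue
for homotopy localizations of spaces. Allowing parameters, we find the exact
large-cardinal hypothesis for each of the complexities $\Sigma_k$, $\Pi_k$
and $\Delta_{k+1}$ with $k\ge 1$, both for groups and for all locally
presentable categories.
\end{abstract}

\maketitle

\section{Introduction}

Call a localization functor \emph{small} if its local objects are the objects
orthogonal to some set of morphisms. Whether all localizations are small is
a question of set theory. Vop\v{e}nka's principle implies that they are in
every locally presentable category~\cite{AR}. It also implies that homotopy
localizations of spaces are small~\cite{CSS}, which answers a question of
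Farjoun. Conversely, Prze\'zdziecki~\cite{Prz} derived Vop\v{e}nka's principle
from the smallness of orthogonality classes of groups, or of spaces.

Localizations that arise in practice have simple definitions, and one expects
that less is needed for them. Bagaria, Casacuberta and Mathias~\cite{BCM}
proved that an extremal epireflection whose local objects are defined by an
absolute formula is small if there is a sufficiently large supercompact
cardinal. Together with Rosick\'y~\cite{BCMR}, they went on to measure
definitions in the L\'evy hierarchy. They showed that a reflection is small
if its class of equivalences is $\Sigma_2$ and there is a proper class of
supercompact cardinals, or if that class is $\Sigma_{n+2}$ and there is a
proper class of $C^{(n)}$-extendible cardinals. These are sufficient
conditions, and it is pointed out in~\cite{BCMR} that the precise strength of
many statements of this kind is unknown. An exact answer is available for one
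particular functor: the radical of abelian groups determined by $\Z$ is
singly generated if and only if there is an $\omega_1$-strongly compact
cardinal~\cite{EA,BM}.

In this article we give the exact answer in terms of the complexity of the
class of local objects. In each row of the following table, the hypothesis on
the right is \emph{equivalent} to the smallness of all reflections of any one
of the complexities on the left. Parameters are allowed, $n\ge1$, and it makes
no difference whether one considers all locally presentable categories or only
the category of groups.

\medskip
\begin{center}
\begin{tabular}{l|l}
Local objects & Hypothesis\\ \hline
$\Sigma_1$ & a proper class of almost strongly compact cardinals\\
$\Pi_1$, $\Delta_2$ & a proper class of supercompact cardinals\\
$\Sigma_{n+1}$, $\Pi_{n+1}$, $\Delta_{n+2}$ &
a proper class of $C^{(n)}$-extendible cardinals
\end{tabular}
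\end{center}
\medskip

Without parameters, $\Sigma_1$ corresponds to one $\omega_1$-strongly compact
cardinal and $\Pi_1$ to one supercompact cardinal. The $\Sigma_1$ classes are
the upward absolute ones and the $\Pi_1$ classes are the downward absolute
ones. Thus the two halves of absoluteness require different large cardinals,
and supercompactness is exactly what the downward half requires.

Sufficiency in the case $\Sigma_{n+1}$ follows from~\cite{BCMR}, since the
equivalences then form a $\Pi_{n+1}$ class. In the other cases that route
asks for more than the table does: extendible cardinals in the first two rows,
and $C^{(n+1)}$-extendible cardinals for $\Pi_{n+1}$ and $\Delta_{n+2}$. We
gain a level by proving first that a candidate object is local if it embeds
into a local one, and then reflecting an arbitrary counterexample to one that
does embed.

The main difficulty is necessity in the case $\Pi_1$. If there are no
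supercompact cardinals, then there is a rigid proper class of structures with
a $\Pi_1$ definition. However, the usual way of obtaining a reflection from a
rigid class, as in~\cite[Section~5]{BCM}, quantifies over that class and only
yields a $\Pi_2$ definition. No epireflection of groups can do the job, since
those with a $\Pi_1$ definition are small in ZFC. We construct a reflection
whose local groups contain recognizable copies of initial segments of the
universe. The quantifier over the rigid class can then be bounded in terms of
the group being tested.

In the last section we turn to Farjoun's question. All our necessity results
hold for spaces, and the first row of the table remains an equivalence. We do
not know if supercompact cardinals suffice for $\Pi_1$ homotopy localizations,
and we do not determine the exact strength of the case $\Delta_1$, for which
either of the first two hypotheses is sufficient.

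\section{Preliminaries from category theory}

For a finitary, possibly many-sorted signature $\sigma$, we write
$\Str\sigma$ for the category of $\sigma$-structures and homomorphisms.
An \emph{embedding} is an injective homomorphism that reflects the relations,
and substructures carry the induced relations. Classes of structures are
closed under isomorphisms.

An object $X$ is \emph{orthogonal} to $f\colon A\to B$ if every morphism
$A\to X$ factors uniquely through~$f$. A class $\Le$ is \emph{reflective} if
each $A$ has a morphism $\eta_A\colon A\to LA$ such that $LA\in\Le$ and all
members of $\Le$ are orthogonal to~$\eta_A$. The members of $\Le$ are called
\emph{local}. Limits and retracts of local objects are local. The class is
\emph{small} if it consists of the objects orthogonal to some set of morphisms.

By Freyd's theorem, a class $\Le$ closed under limits is reflective if, for
each $A$, there is a set of members of $\Le$ such that every morphism from $A$
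to a member of $\Le$ factors through one of them. The reflection can be
chosen canonically, inside the product indexed by all morphisms from $A$ to
members of $\Le$ of sufficiently bounded rank. In particular, a class of
groups closed under products and subgroups is reflective; such classes are
called \emph{epireflective}.

Given a reflective class $\Le$ and an infinite cardinal $\kappa$, let
$\Le_\kappa$ be the class of structures orthogonal to $\eta_A$ for all $A$
with $|A|<\kappa$. Then $\Le\subseteq\Le_\kappa$. We shall use the following
observation several times:
\begin{equation}\label{emb}
\text{if $|A|<\kappa$ and $A$ embeds into some $X\in\Le_\kappa$,
then $\eta_A$ is an embedding.}
\end{equation}
Indeed, the given embedding factors through $\eta_A$.
The next criterion is standard.

\begin{proposition}\label{small}
For a reflective class $\Le$ in $\Str\sigma$, the following are equivalent:
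\begin{itemize}
\item[(a)] $\Le$ is small.
\item[(b)] $\Le$ is closed under $\kappa$-directed colimits for some regular $\kappa$.
\item[(c)] $\Le=\Le_\kappa$ for some $\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (c) implies (a). To deduce (b) from (a), choose $\kappa$ so that the
domains and codomains of the given morphisms are $\kappa$-presentable.
Assume (b), with $\kappa$ uncountable and larger than $|\sigma|$. Any $X$ is
the $\kappa$-directed union of its substructures $A$ with $|A|<\kappa$. Since
$\colim LA$ is local, $\eta_X$ is the colimit of the morphisms $\eta_A$. If
$X\in\Le_\kappa$, then $X$ is therefore orthogonal to $\eta_X$, so it is a
retract of $LX$.
\end{proof}

Every locally presentable category is equivalent to a small reflective class
in some $\Str\sigma$; see~\cite[1.46]{AR}. A reflective class in such a
category is reflective in $\Str\sigma$, and criterion~(b) shows that smallness
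means the same in both. Hence we only discuss classes of structures. As
in~\cite{BCMR}, their complexity is their complexity as classes of structures.

Our examples will be transferred to groups by means of the following result.

\begin{proposition}[Hedrl\'{\i}n--Pultr, Prze\'zdziecki]\label{F}
For each finite one-sorted relational signature $\tau$ there are a prime $p$
and a functor $F$ from $\Str\tau$ to groups with the following properties. The
group $M=F\emptyset$ is finite, nonabelian and simple, it is a subgroup of
every $FY$, and:
\begin{itemize}
\item[(F1)] Every nontrivial homomorphism $M\to FZ$ is conjugate to the
inclusion. Every homomorphism $FY\to FZ$ that is the identity on $M$ equals
$Ff$ for a unique $f\colon Y\to Z$.
\item[(F2)] A homomorphism from $FY$ to any group is trivial if it is trivial on~$M$.
\item[(F3)] $FY$ has no element of order $p$.
\item[(F4)] $F$ preserves directed colimits. The group $FY$ has a presentation
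that is a $\Delta_1$ function of $Y$ and is finite if $Y$ is finite.
\end{itemize}
\end{proposition}

Here $F$ is a composite. The classical full embedding of $\Str\tau$ into
graphs attaches fixed finite graphs to the elements of a structure and to the
tuples in its relations~\cite{PT}. It is followed by the functor
of~\cite[Sections 4 and~5]{Prz}, where the listed properties are established
for graphs. That functor is the colimit of an explicit diagram of finite
groups, and $M$ is the Mathieu group $M_{23}$. Every finite subgroup of the
colimit is conjugate into one of the groups in the diagram, whose orders have
no prime factor above~$23$. Thus we may take $p=29$.

\section{Preliminaries from set theory}

We work in ZFC, and classes are definable. Unless we say otherwise, the
definition of a $\Sigma_k$, $\Pi_k$ or $\Delta_k$ class may contain
parameters. The signature counts as a parameter unless it is finite. For
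$k\ge1$, the $\Sigma_k$ and the $\Pi_k$ formulas are closed under bounded
quantifiers and under substitution of total $\Sigma_1$ functions. The relation
of $\Sigma_1$ and $\Pi_1$ to upward and downward absoluteness is explained
in~\cite[Section~2]{BCMR}.

Let $C^{(k)}$ be the class of ordinals $\mu$ such that $V_\mu$ is a
$\Sigma_k$-elementary submodel of $V$. It is closed and unbounded, and it is
$\Pi_k$ without parameters~\cite{Bag}. If $\mu\in C^{(k)}$, then every
$\Sigma_{k+1}$ statement true in $V_\mu$ is true.

Fix $k\ge1$. For $\kappa<\mu$, let $R(\kappa,\mu)$ be the following statement:
for each $x\in V_\mu$ there are $\bar\kappa<\bar\mu<\kappa$ with
$\bar\mu\in C^{(k)}$, and an elementary embedding $j\colon V_{\bar\mu}\to V_\mu$
with critical point $\bar\kappa$, such that $j(\bar\kappa)=\kappa$ and $x$ is
in the range of~$j$. A cardinal $\kappa$ is \emph{$\Sigma_k$-supercompact} if
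$R(\kappa,\mu)$ holds for all $\mu>\kappa$ in $C^{(k)}$. By Magidor~\cite{Mag1},
the $\Sigma_1$-supercompact cardinals are the supercompact ones. By Bagaria
and Poveda~\cite[Section~2]{BP}, for $n\ge1$ the
$\Sigma_{n+1}$-supercompact cardinals are the $C^{(n)}$-extendible ones.

\begin{lemma}\label{reflect}
Let $\kappa$ be $\Sigma_k$-supercompact and $q\in V_\kappa$. Suppose that
$\psi(a,q)$ holds, where $\psi$ is $\Sigma_{k+1}$. Then there are
$\bar\mu<\kappa$, an elementary embedding $j\colon V_{\bar\mu}\to V_\mu$
fixing every set of rank at most that of $q$, and $\bar a\in V_{\bar\mu}$ such
that $j(\bar a)=a$ and $\psi(\bar a,q)$ holds.
\end{lemma}

\begin{proof}
Choose $\mu>\kappa$ in $C^{(k+1)}$ with $a\in V_\mu$, and apply
$R(\kappa,\mu)$ to the pair consisting of $a$ and the rank $\rho$ of $q$.
The preimage of $\rho$ is below $\bar\kappa$, so $\rho<\bar\kappa$. By
elementarity $V_{\bar\mu}$ satisfies $\psi(\bar a,q)$, and $\bar\mu\in C^{(k)}$.
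\end{proof}

If $a$ is a structure whose signature is among the parameters, then $\bar a$
is a structure of cardinality less than $\kappa$, and $j$ embeds it into $a$.

For uncountable cardinals $\delta\le\kappa$, one says that $\kappa$ is
\emph{$\delta$-strongly compact} if every $\kappa$-complete proper filter
extends to a $\delta$-complete ultrafilter~\cite{BM}. All larger cardinals then
have the same property. There is a proper class of almost strongly compact
cardinals if and only if there is a $\delta$-strongly compact cardinal for
every $\delta$; see~\cite[Proposition~2.4]{BTR}. We write $H_\delta$ for the
set of sets of hereditary cardinality less than $\delta$.

\begin{lemma}\label{los}
A $\Sigma_1$ class of structures with parameters in $H_\delta$, where $\delta$
is uncountable, is closed under ultraproducts by $\delta$-complete ultrafilters.
\end{lemma}

\begin{proof}
The ultrapower embedding of $V$ into a transitive class $V'$ fixes the
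parameters. By \L o\'s's theorem, the ultraproduct is isomorphic to a structure
that satisfies the defining formula in $V'$, and hence in $V$.
\end{proof}

We next turn initial segments of the universe into structures of a finite
relational signature $\tau$. Fix an ordinal $\gamma$. If $t=V_\theta$ for a
limit ordinal $\theta>\gamma$, let $\widehat t$ be the structure on $t$ with
the following relations:
\begin{itemize}
\item $\sE(x,y)$, $\sN(x,y)$ and $\sC(x,y)$, meaning $x\in y$, $x\notin y$ and
$x\subseteq y$;
\item $x=\emptyset$, and $z=x\cup\{y\}$;
\item ``$n\in\omega$ codes a formula $\varphi$ such that
$(t,\in)\models\varphi(a,\gamma)$''.
\end{itemize}
Each natural number, and the formation of tuples, can be defined from the
relations in the second item by conjunctions and existential quantifiers.
Using the third item, so can every relation that is definable in $(t,\in)$
from $\gamma$, by a formula that does not depend on $\theta$. Therefore a
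homomorphism $\widehat t\to\widehat u$ is an elementary embedding that fixes
$\gamma$. More generally, let $h$ be a homomorphism from a reduced power of
$\widehat t$ to $\widehat u$. If some functions satisfy a formula with
parameter $\gamma$ in $t$ almost everywhere, then their images under $h$
satisfy it in $u$. Note also that $\widehat t$ is connected, since
$\sC(\emptyset,x)$ holds for all $x$.

A \emph{level} is a set $V_{\lambda+\omega}$ such that $\lambda>\gamma$ is a
member of $C^{(k)}$ of cofinality $\omega$ and, whenever
$\gamma<\kappa<\lambda$, there is $\mu\in C^{(k)}$ with $\kappa<\mu<\lambda$
for which $R(\kappa,\mu)$ fails. The statement ``$t$ is a level'' is $\Pi_k$
with parameter $\gamma$. Indeed, ``$t=V_{\lambda+\omega}$'' is $\Pi_1$,
``$\lambda\in C^{(k)}$'' is $\Pi_k$, and the remaining conditions can then be
checked inside $t$.

If there is no $\Sigma_k$-supercompact cardinal above $\gamma$, then the levels
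form a proper class. To see this, take closure points of cofinality $\omega$
of the function that assigns to $\kappa$ the least such $\mu$.

The next lemma is a version of Magidor's argument from~\cite{Mag1};
compare~\cite{Bag,BCMR}. We use Kunen's theorem that every elementary embedding
$V_{\delta+2}\to V_{\delta+2}$ is the identity~\cite[23.14]{Kan}.

\begin{lemma}\label{rigid}
Let $t=V_{\lambda+\omega}$ be a level, and let $u=V_{\lambda'+\omega}$, where
$\lambda'>\gamma$ is a limit ordinal in $C^{(k-1)}$. If
$j\colon\widehat t\to\widehat u$ is a homomorphism, then $t=u$ and $j$ is the
identity.
\end{lemma}

\begin{proof}
The map $j$ is elementary, $j(\gamma)=\gamma$, and $j(\lambda)=\lambda'$. If
$j$ fixes all ordinals, we are done by induction on rank. Otherwise, let
$\kappa_0$ be its critical point. Then $\kappa_0<\lambda$, since $\lambda$ has
cofinality $\omega$. Put $\kappa_{i+1}=j(\kappa_i)$ as long as
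$\kappa_i<\lambda$. If all $\kappa_i$ were below $\lambda$, their supremum
$\delta$ would be fixed, contrary to Kunen's theorem. So
$\kappa_n<\lambda\le\kappa_{n+1}$ for some $n$, and $\kappa_0>\gamma$ because
$\gamma$ is fixed.

Since $\lambda\in C^{(k)}$, $\lambda'\in C^{(k-1)}$ and $\lambda\le\lambda'$,
the models $V_\lambda$, $V_{\lambda'}$ and $V$ agree on $\Sigma_k$ statements
with parameters in $V_\lambda$. Hence they agree on $C^{(k)}$ and on $R$ below
$\lambda$. Let $P(\kappa,\rho)$ say that $R(\kappa,\mu)$ holds for all
$\mu\in C^{(k)}$ with $\kappa<\mu<\rho$.

Let $\mu\in C^{(k)}$ with $\kappa_0<\mu<\min(\kappa_1,\lambda)$, and let
$x\in V_\mu$. The restriction of $j$ to $V_\mu$ witnesses in $V_{\lambda'}$ the
instance of $R(\kappa_1,j(\mu))$ at $j(x)$. By elementarity, the instance of
$R(\kappa_0,\mu)$ at $x$ is true. This proves
$P(\kappa_0,\min(\kappa_1,\lambda))$.

If $i<n$ and $P(\kappa_i,\kappa_{i+1})$ holds, then $V_{\lambda'}$ satisfies
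$P(\kappa_{i+1},\kappa_{i+2})$ by elementarity, and so
$P(\kappa_{i+1},\min(\kappa_{i+2},\lambda))$ holds. By induction we obtain
$P(\kappa_n,\lambda)$, which contradicts the definition of a level.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
For each $k\ge1$, the following statements are equivalent:
\begin{itemize}
\item[(a)] There is a proper class of $\Sigma_k$-supercompact cardinals.
\item[(b)] Every $\Delta_{k+1}$ reflective class of structures is small.
\item[(c)] Every $\Pi_k$ reflective class of groups is small.
\end{itemize}
If $k\ge2$, then they are also equivalent to:
\begin{itemize}
\item[(d)] Every $\Sigma_k$ epireflective class of groups is small.
\end{itemize}
Moreover, there is a supercompact cardinal if and only if every reflective
class of groups that is $\Pi_1$ without parameters is small.
\end{theorem}

\begin{theorem}\label{mainone}
The following statements are equivalent:
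\begin{itemize}
\item[(a)] For every uncountable $\delta$ there is a $\delta$-strongly compact cardinal.
\item[(b)] Every $\Sigma_1$ reflective class of structures is small.
\item[(c)] Every $\Sigma_1$ epireflective class of groups is small.
\end{itemize}
Moreover, there is an $\omega_1$-strongly compact cardinal if and only if every
reflective class of groups that is $\Sigma_1$ without parameters is small.
\end{theorem}

In both theorems, (b) clearly implies the statements listed after it. We prove
in this section that the large cardinals are sufficient
(Theorems~\ref{suff} and~\ref{suffone}), and in the next one that they are
necessary (Theorems~\ref{pi} and~\ref{sigma}).

\begin{lemma}\label{key}
Let $\kappa$ be $\Sigma_k$-supercompact, and let $\Le$ be a $\Delta_{k+1}$
reflective class of structures with parameters in $V_\kappa$.
\begin{itemize}
\item[(a)] If $|A|<\kappa$, then $|LA|<\kappa$.
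\item[(b)] If $X\in\Le_\kappa$ embeds into a member of $\Le$, then $X\in\Le$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), we may assume that $A\in V_\kappa$ and treat $A$ as a parameter.
Apply Lemma~\ref{reflect} to the statement that $\eta_A$ is a homomorphism from
$A$ to a member of $\Le$. We obtain $B\in\Le$ with $|B|<\kappa$, and a
factorization of $\eta_A$ through $B$. By the universal property of $\eta_A$,
the object $LA$ is a retract of $B$.

For (b), suppose that $X$ is a substructure of $Y$, that $Y\in\Le$, and that
$X\notin\Le$. This is a $\Sigma_{k+1}$ statement about the pair $(X,Y)$.
Lemma~\ref{reflect} yields structures $\bar X\subseteq\bar Y$ of cardinality
less than $\kappa$, with $\bar Y\in\Le$ and $\bar X\notin\Le$, and an embedding
$j\colon\bar Y\to Y$ such that $j^{-1}(X)=\bar X$.

Since $X\in\Le_\kappa$, the restriction $\bar X\to X$ of $j$ extends along
$\eta_{\bar X}$ to a homomorphism $u\colon L\bar X\to X$. Since $\bar Y\in\Le$,
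the inclusion $\bar X\to\bar Y$ extends to $v\colon L\bar X\to\bar Y$. As
homomorphisms into the local object $Y$, the maps $j\circ v$ and $u$ agree
after composition with $\eta_{\bar X}$, so they are equal. Hence $v$ takes its
values in $j^{-1}(X)=\bar X$. Thus $\bar X$ is a retract of $L\bar X$, which
contradicts $\bar X\notin\Le$.
\end{proof}

\begin{theorem}\label{suff}
Let $\kappa$ and $\Le$ be as in Lemma~\ref{key}.
\begin{itemize}
\item[(a)] If $\kappa'>\kappa$ is also $\Sigma_k$-supercompact, then $\Le=\Le_{\kappa'}$.
\item[(b)] If $\Le$ is $\Pi_1$ with parameters in $V_\kappa$, then $\Le=\Le_{\kappa^+}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{key}(a), there is a set $\Se\subseteq V_\kappa$ of morphisms
such that $\Le_\kappa$ consists of the structures orthogonal to $\Se$.

For (a), suppose that $X\in\Le_{\kappa'}\setminus\Le$. Orthogonality to $\Se$
is decided in every sufficiently large $V_\alpha$, so it is $\Sigma_2$. Hence
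``$X\in\Le_\kappa\setminus\Le$'' is $\Sigma_{k+1}$ with parameters in
$V_{\kappa'}$. Lemma~\ref{reflect}, applied to $\kappa'$, gives
$\bar X\in\Le_\kappa\setminus\Le$ of cardinality less than $\kappa'$ that
embeds into $X$. By~\eqref{emb}, $\bar X$ embeds into $L\bar X$. This
contradicts Lemma~\ref{key}(b).

For (b), suppose that $X\in\Le_{\kappa^+}\setminus\Le$. Take a large regular
$\theta$ and an elementary submodel $Q$ of $H_\theta$ of cardinality $\kappa$
that includes $V_\kappa\cup\{X\}$ and is closed under sequences of length less
than $\kappa$. Let $\bar X$ be the substructure of $X$ on the elements that lie
in $Q$. The $\Sigma_1$ statement ``$X\notin\Le$'' holds in $Q$, and the
transitive collapse of $Q$ sends $X$ to a copy of $\bar X$. By upward
absoluteness, $\bar X\notin\Le$.

If $A\to B$ is in $\Se$, then every homomorphism $A\to\bar X$ belongs to $Q$.
So does its unique extension $B\to X$, which therefore takes values in
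$\bar X$. Hence $\bar X\in\Le_\kappa$. Since $|\bar X|\le\kappa$, we reach a
contradiction by~\eqref{emb} and Lemma~\ref{key}(b), as before.
\end{proof}

For $\Sigma_1$ classes we express a directed colimit as a limit of
ultraproducts. Ultraproducts are also the tool in the earlier work on radicals
and on accessible images~\cite{EA,BM,BTR}.

\begin{theorem}\label{suffone}
Let $\kappa$ be regular and $\delta$-strongly compact. If $\Le$ is a $\Sigma_1$
class of structures with parameters in $H_\delta$ and $\Le$ is closed under
limits, then $\Le$ is closed under $\kappa$-directed colimits.
\end{theorem}

\begin{proof}
Let $D$ be a diagram in $\Le$ indexed by a $\kappa$-directed poset $I$, and let
$X$ be its colimit. The sets $\{i'\mid i'\ge i\}$ generate a $\kappa$-complete
filter. Extend it to a $\delta$-complete ultrafilter $U$. Declare a subset of
$I^{n+1}$ to be in $U^{n+1}$ if it contains $(i_0,\dots,i_n)$ for almost all
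$i_0$, for almost all $i_1$, and so on, in this order. Then $U^{n+1}$ is a
$\delta$-complete ultrafilter concentrating on increasing sequences, and
omitting any coordinate sends $U^{n+1}$ to $U^n$.

Let $X^n$ be the ultraproduct of the structures $D(i_n)$ by $U^{n+1}$. It is in
$\Le$ by Lemma~\ref{los}. For $0\le l\le n$, define
$d^l\colon X^{n-1}\to X^n$ by
\[
(d^lx)(i_0,\dots,i_n)=x(i_0,\dots,i_{l-1},i_{l+1},\dots,i_n),
\]
followed by the map $D(i_{n-1})\to D(i_n)$ if $l=n$. Define
$\varepsilon\colon X\to X^0$ by sending an element of $D(i)$ to the family of
its images in the structures $D(i')$ with $i'\ge i$. This is an embedding, and
$d^0\varepsilon=d^1\varepsilon$.

Conversely, suppose that $d^0x=d^1x$. Then there is some $i_0$ such that
$x(i_1)$ is the image of $x(i_0)$ for almost all $i_1$. So $x$ is in the image
of $\varepsilon$. Thus $X$ is the equalizer of $d^0,d^1\colon X^0\to X^1$, and
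$X\in\Le$.
\end{proof}

\section{On necessity}

In this section $\tau$ is the signature of Section~3, and $F$, $M$, $p$ are
given by Proposition~\ref{F}.

\begin{theorem}\label{pi}
Let $k\ge1$, and suppose that there is no $\Sigma_k$-supercompact cardinal
above $\gamma$. Then there is a reflective class of groups that is not small
and is $\Pi_k$ with $\gamma$ as its only parameter.
\end{theorem}

For $\gamma=0$ no parameter is involved. We first describe the class, and then
prove its three properties in separate lemmas.

Let $\bullet$ be the $\tau$-structure with one element and empty relations. For
a symbol ${\sf R}\in\tau$ of arity $r$, let $D_{\sf R}$ be the structure on
$\{1,\dots,r\}$ whose only atomic fact is ${\sf R}(1,\dots,r)$. To a group $X$
and a homomorphism $\varphi\colon M\to X$ we associate a $\tau$-structure
$X_\varphi$. Its elements are the homomorphisms $F\bullet\to X$ that extend
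$\varphi$. A \emph{witness} for ${\sf R}(x_1,\dots,x_r)$ is a homomorphism
$FD_{\sf R}\to X$ that restricts to $x_i$ on the $i$th copy of $F\bullet$. The
relation holds in $X_\varphi$ if it has a witness. We say that $X$ has
\emph{unique witnesses} if there is never more than one.

By (F4), elements and witnesses are determined by finite tuples in $X$ that
satisfy fixed finite systems of equations. Hence $X_\varphi$ is a $\Delta_1$
function of $(X,\varphi)$. The construction preserves products. If $\varphi$
is trivial, then $X_\varphi$ is the terminal structure, by (F2). If $\varphi$
is nontrivial, then $(FY)_\varphi\cong Y$, by (F1), and it follows in the same
way that $FY$ has unique witnesses. We write $T(X)$ for the subgroup generated
by the images of all homomorphisms from $F\bullet$ and from the groups
$FD_{\sf R}$ to $X$. It is a normal subgroup.

For a set $s$, let $P_s$ be the direct sum of copies of $\Z/p$ indexed by $s$.
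For an ordinal $\alpha$, let $K_\alpha=M\wr P_\alpha$ be the restricted regular
wreath product. We identify $M$ with the factor indexed by $0\in P_\alpha$.
We shall need the following fact.

\begin{lemma}\label{width}
Suppose that $\psi\colon K_\alpha\to X$ is nontrivial on $M$, and that $B$ is a
normal subgroup of $X$ with no element of order $p$. Then $\psi$ induces an
injection $P_\alpha\to X/B$.
\end{lemma}

\begin{proof}
If $a\ne0$ and $\psi(a)\in B$, then $\psi(a)=1$. So the factors indexed by $0$
and by $a$ have the same image. Since they commute, $\psi(M)$ is abelian, and
hence trivial.
\end{proof}

Let $t_\alpha$ be the least level that has $\alpha$ as an element. We define
$\Le$ to be the class of groups $X$ that satisfy the following conditions.
\begin{itemize}
\item[(L1)] $X$ has unique witnesses, and $T(X)$ has no element of order $p$.
\item[(L2)] For each $\varphi$, the relation $\sC$ is antisymmetric on
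$X_\varphi$. If $\varphi$ is nontrivial, then $\sE$ and $\sN$ are disjoint on
$X_\varphi$.
\item[(L3)] If $\varphi$ extends to a homomorphism $K_\alpha\to X$, then there
is exactly one homomorphism $h\colon\widehat{t_\alpha}\to X_\varphi$, and for
all $c\in t_\alpha$ and $y\in X_\varphi$ it satisfies
\begin{equation}\label{least}
\sC(h(\emptyset),y)\ \wedge\ (\forall b\in c)\,\sE(h(b),y)
\quad\Longrightarrow\quad \sC(h(c),y).
\end{equation}
\end{itemize}
Condition (L3) is automatic if $\varphi$ is trivial. If $\varphi$ is
nontrivial, then (L2) implies that $b\in c$ if and only if $\sE(h(b),h(c))$.
In particular, $h$ is injective.

\begin{lemma}
The class $\Le$ is reflective.
\end{lemma}

\begin{proof}
Conditions (L1)--(L3) are preserved by products, since
$T(\prod X_i)\subseteq\prod T(X_i)$ and the remaining requirements can be
checked in each factor.

Let $X\in\Le$. Call a subgroup $Z$ of $X$ \emph{closed} if, for every
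$\varphi\colon M\to Z$, the structure $Z_\varphi$ is a substructure of
$X_\varphi$ with the induced relations, and it contains the image of
$h\colon\widehat{t_\alpha}\to X_\varphi$ whenever $\varphi$ extends to
$K_\alpha\to Z$. It is immediate that closed subgroups are in $\Le$.

Let $Z$ be the equalizer of $f,g\colon X\to X'$, where $X'\in\Le$. If $w$ is a
witness in $X$ for a tuple from $Z_\varphi$, then $fw$ and $gw$ are witnesses
for the same tuple in $X'$. So they are equal, and $w$ takes values in $Z$.
If $\varphi$ extends to $K_\alpha\to Z$, then the two homomorphisms
$\widehat{t_\alpha}\to X'_{f\varphi}$ induced from $h$ by $f$ and $g$ are
equal, by (L3) for $X'$. Hence $Z$ is closed, and $\Le$ is closed under limits.

Now fix a group $H$ and an infinite cardinal $\nu>|H|$. Let $f\colon H\to X$
with $X\in\Le$. Define $Z$ to be the least subgroup of $X$ that contains $f(H)$
and has the following two properties for every $\varphi\colon M\to Z$. First,
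it contains the image of every witness in $X$ for a tuple from $Z_\varphi$.
Second, if $\alpha<\nu$ and $\varphi$ extends to $K_\alpha\to X$, then it
contains the image of $h(c)$ for every $c\in t_\alpha$, with $h$ as in (L3).

Each of these requirements depends on finitely many elements of $Z$ and asks
for at most $|t_\nu|$ further elements. Hence $|Z|\le|t_\nu|$. All these
further elements lie in $T(X)$, so $Z\subseteq f(H)T(X)$. If a nontrivial
$\varphi$ extends to $K_\alpha\to Z$, then $P_\alpha$ embeds into a quotient
of $H$, by Lemma~\ref{width}. Thus $\alpha<\nu$, and it follows that $Z$ is
closed. We have factored $f$ through a member of $\Le$ whose cardinality is
bounded in terms of $H$, so Freyd's theorem applies.
\end{proof}

\begin{lemma}
The class $\Le$ is $\Pi_k$ with parameter $\gamma$.
\end{lemma}

\begin{proof}
Conditions (L1) and (L2) are $\Delta_1$. The problem is to bound the
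quantifiers that assert the existence of $t_\alpha$ and $h$ in (L3).

Let $Y$ be a $\tau$-structure and $z\in Y$. Call $y$ a \emph{bound} of a subset
$D$ of $Y$ if $\sC(z,y)$ and $\sE(d,y)$ for all $d\in D$. Call it a \emph{least
bound} if in addition $\sC(y,y')$ for every bound $y'$ of $D$. Put
$W_0=\emptyset$, take unions at limit ordinals, and let
\[
W_{\xi+1}=W_\xi\cup\bigl\{y\in Y\bigm|
y\text{ is a least bound of }\{w\in W_\xi\mid\sE(w,y)\}\bigr\}.
\]
Let $J(Y)$ be the set of pairs $(t,h)$ such that $t$ is transitive and $h$ is an
isomorphism from $(t,\in)$ onto $(W_\xi,\sE)$, for some $z$ and some $\xi$.

The function $J$ is total and $\Sigma_1$. Indeed, its value is certified by
giving, for each $z$, the sequence of the sets $W_\xi$ up to a stage at which
it stabilizes. For each stage one also gives either an isomorphism with a
transitive set, or a witness to the failure of extensionality or of
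well-foundedness.

Assume (L2), let $\varphi$ be nontrivial, and let $t=V_\theta$ with $\theta$ a
limit ordinal. We claim that, if $h\colon\widehat t\to X_\varphi$ is a
homomorphism satisfying~\eqref{least}, then $(t,h)\in J(X_\varphi)$. Take
$z=h(\emptyset)$. By~\eqref{least}, $h(c)$ is a least bound of $h[c]$ for every
$c\in t$, and it is the only one because $\sC$ is antisymmetric.

We show by induction that $W_\xi=h[V_\xi]$ for $\xi\le\theta$. Limit stages are
clear, so suppose that this holds for some $\xi<\theta$. If
$c\subseteq V_\xi$, then $\{w\in W_\xi\mid\sE(w,h(c))\}=h[c]$, and hence
$h(c)\in W_{\xi+1}$. Conversely, a new element of $W_{\xi+1}$ is a least bound
of $h[c]$ for some $c\subseteq V_\xi$, so it equals $h(c)$. The case
$\xi=\theta$ proves the claim.

Consequently, in the presence of (L2), condition (L3) is equivalent to the
following. For every ordinal $\alpha$ and every $\psi\colon K_\alpha\to X$
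whose restriction $\varphi$ to $M$ is nontrivial, there is a pair
$(t,h)\in J(X_\varphi)$ such that:
\begin{itemize}
\item[(i)] $t$ is a level and $\alpha\in t$;
\item[(ii)] no level belonging to $t$ has $\alpha$ as an element;
\item[(iii)] $h\colon\widehat t\to X_\varphi$ is a homomorphism satisfying~\eqref{least};
\item[(iv)] every homomorphism $\widehat t\to X_\varphi$ equals $h$.
\end{itemize}
Here (i) is $\Pi_k$, (iii) is $\Delta_1$ and (iv) is $\Pi_1$. If (i) holds and
$t=V_{\lambda+\omega}$, then all smaller levels belong to $V_\lambda$, which
identifies them correctly because $\lambda\in C^{(k)}$. So (ii) can be checked
inside $t$. The existential quantifier is bounded by the value of a total
$\Sigma_1$ function, and therefore the whole statement is $\Pi_k$.
\end{proof}

\begin{lemma}
The class $\Le$ is not small.
\end{lemma}

\begin{proof}
Let $\rho$ be an uncountable regular cardinal. Let $Y$ be the disjoint union of
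the structures $\widehat{t_\alpha}$ with $\alpha<\rho$, each level being taken
once. Put $G=FY$, and $X_s=G\wr P_s$ for any set $s$. Let $\nu\ge|G|+\rho$ be a
cardinal. Then $X_\nu$ is the $\rho$-directed union of its subgroups $X_s$ with
$s\subseteq\nu$ and $|s|<\rho$.

The group $X_\nu$ is not in $\Le$. Indeed, it contains $K_\nu$, so (L2) and
(L3) would give an injection of $t_\nu$ into some $(X_\nu)_\varphi$, whereas
$|t_\nu|>\nu=|X_\nu|$. By Proposition~\ref{small}, it remains to prove that
$X_s\in\Le$ if $|s|<\rho$.

Let $B$ be the base group of $X_s$, a direct sum of copies of $G$. It has no
element of order $p$, by (F3). Since $X_s/B$ is abelian, every
$\varphi\colon M\to X_s$ takes values in $B$. By (F2), the same is true of all
homomorphisms from $F\bullet$ and $FD_{\sf R}$, so $T(X_s)\subseteq B$. Working
in each coordinate of $B$, we see that $X_s$ has unique witnesses and that
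\[
(X_s)_\varphi\cong Y^n,
\]
where $n$ is the finite number of nontrivial coordinates of $\varphi$. This
gives (L1) and (L2).

Suppose that $n\ge1$ and that $\varphi$ extends to $K_\alpha$. By
Lemma~\ref{width}, $P_\alpha$ embeds into $P_s$, so $\alpha<\rho$ and
$\widehat{t_\alpha}$ is a component of $Y$. It is connected, so by
Lemma~\ref{rigid} the inclusion is the only homomorphism
$\widehat{t_\alpha}\to Y$. The inclusion satisfies~\eqref{least}, because the
hypothesis $\sC(h(\emptyset),y)$ places $y$ in the same component. Hence the
diagonal is the only homomorphism $\widehat{t_\alpha}\to Y^n$, and it also
satisfies~\eqref{least}. This gives (L3).
\end{proof}

The proof of Theorem~\ref{pi} is complete. The examples for $\Sigma_k$ are
simpler. They adapt the idea, which goes back to \L o\'s and is used
in~\cite{EA,BM}, of extracting an ultrafilter from a homomorphism defined on
a power.

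\begin{theorem}\label{sigma}
Let $\gamma$ be an ordinal.
\begin{itemize}
\item[(a)] If there is no $|\gamma+\omega|^+$-strongly compact cardinal, then
there is a $\Sigma_1$ epireflective class of groups that is not small. For
$\gamma=0$ it is $\Sigma_1$ without parameters.
\item[(b)] If $k\ge2$ and there is no $\Sigma_k$-supercompact cardinal above
$\gamma$, then there is an epireflective class of groups that is not small and
is $\Sigma_k$ with parameter $\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Given a class $\Ke$ of $\tau$-structures, let $\Le$ consist of the groups in
which every nontrivial element has nontrivial image under some homomorphism to
a group $FK$ with $K\in\Ke$. This class is epireflective. By (F4), it is
$\Sigma_k$ if $\Ke$ is $\Sigma_k$.

Suppose that $\Le$ is small, hence closed under $\kappa$-directed colimits for
some uncountable regular $\kappa>\gamma$. We claim that, if $K\in\Ke$ and $\Fe$
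is a $\kappa$-complete proper filter on a set $I$, then the reduced power
$Z=K^I/\Fe$ has a homomorphism to a member of $\Ke$.

Each substructure $Z'$ of $Z$ with $|Z'|<\kappa$ has a homomorphism to $K$:
choose representatives, and evaluate at an index where all the atomic facts of
$Z'$ hold. So $M\to LFZ'$ is injective. By (F4) and our assumption, $LFZ$ is
the directed colimit of the groups $LFZ'$, so $M\to LFZ$ is injective as well.
Hence some homomorphism $FZ\to FK'$ with $K'\in\Ke$ is nontrivial on $M$, and
the claim follows from (F1).

For (a), let $\Ke$ consist of the copies of $K=\widehat t$, where
$t=V_{\gamma+\omega}$. If $\gamma=0$, then $K$ is $\Delta_1$ without
parameters. By Kunen's theorem, the only endomorphism of $K$ is the identity.
So a homomorphism $h\colon K^I/\Fe\to K$ sends each constant function to its
value. Let $U$ be the set of subsets of $I$ whose characteristic functions are
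sent to $1$. Since $h$ preserves definable relations, $U$ is an ultrafilter
extending $\Fe$.

If $f\colon I\to\gamma+\omega$, then $h(f)$ is an ordinal $\xi$. Apply
preservation of the relation ``$z=1$ if and only if $x=y$'' to $f$, the
constant $\xi$, and the characteristic function of $f^{-1}(\xi)$. It follows
that $f^{-1}(\xi)\in U$. Thus $U$ is $|\gamma+\omega|^+$-complete, and $\kappa$
is $|\gamma+\omega|^+$-strongly compact.

For (b), let $\Ke$ consist of the copies of the structures $\widehat u$, where
$u=V_{\lambda+\omega}$ and $\lambda>\gamma$ is in $C^{(k-1)}$. This class is
$\Sigma_k$. Choose a level $t$ with $\kappa\in t$, and let $\Fe$ be the filter
of cobounded subsets of $\kappa$. The claim gives a homomorphism
$h\colon\widehat t^{\,\kappa}/\Fe\to\widehat u$. By Lemma~\ref{rigid}, it sends
each constant function to its value. The image of the identity function of
$\kappa$ is then an element of $\kappa$ that contains every $\xi<\kappa$, which
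is absurd.
\end{proof}

This finishes the proofs of Theorems~\ref{main} and~\ref{mainone}.

\begin{remark}
For $\Pi$ classes, epireflections of groups lie exactly one level below general
reflections. Let $\Le$ be epireflective and $X\in\Le_\kappa$. By~\eqref{emb},
all subgroups of $X$ of cardinality less than $\kappa$ are in $\Le$. If $\Le$
is $\Pi_1$ and $\kappa$ is large, then $X\in\Le$ by the L\"owenheim--Skolem
theorem. If $\Le$ is $\Pi_{k+1}$ and $\kappa$ is $\Sigma_k$-supercompact and
above the ranks of the parameters, then $X\in\Le$ by Lemma~\ref{reflect}. These
are the arguments of~\cite{BCM,BCMR}.

Conversely, suppose that the levels form a proper class. The groups that
receive no nontrivial homomorphism from $F\widehat t$, for any level $t$, form
a $\Pi_{k+1}$ epireflective class. By (F1), (F2) and Lemma~\ref{rigid}, this
class contains $FZ$ for every proper substructure $Z$ of any $\widehat t$. It
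does not contain $F\widehat t$, so it is not small.
\end{remark}

\begin{remark}
By Magidor's work~\cite{Mag2}, it is consistent, relative to a strongly compact
cardinal, that there is a strongly compact cardinal and no supercompact one.
In such a model, all reflective classes of groups that are $\Sigma_1$ without
parameters are small, while some reflective class that is $\Pi_1$ without
parameters is not.
\end{remark}

\section{On homotopy localizations}

Let $L$ be a functor on simplicial sets that preserves weak equivalences, and
let $\eta\colon{\rm Id}\to L$ be a natural transformation. A Kan complex $Y$ is
\emph{local} if $\map(\eta_A,Y)$ is a weak equivalence for all $A$. We call $L$
a \emph{homotopy localization} if every $LA$ is local; see~\cite{Far,CSS}.
Local complexes are closed under homotopy equivalences, homotopy retracts and
homotopy limits.

We say that $L$ is \emph{small} if the local complexes are characterized by the
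same condition for a set of maps. Directed colimits of simplicial sets are
homotopy colimits. Hence the proof of Proposition~\ref{small} shows that $L$ is
small if and only if its local complexes are closed under $\kappa$-directed
colimits for some regular $\kappa$. By the complexity of $L$ we mean that of
its class of local complexes.

\begin{theorem}
\begin{itemize}
\item[(a)] There is an $\omega_1$-strongly compact cardinal if and only if every
homotopy localization that is $\Sigma_1$ without parameters is small. There is
a proper class of almost strongly compact cardinals if and only if every
$\Sigma_1$ homotopy localization is small.
\item[(b)] If every homotopy localization that is $\Pi_1$ without parameters is
small, then there is a supercompact cardinal. If every $\Pi_k$ homotopy
localization is small, or if $k\ge2$ and every $\Sigma_k$ one is small, then
there is a proper class of $\Sigma_k$-supercompact cardinals.
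\end{itemize}
\end{theorem}

\begin{proof}
We transfer the examples of Section~5 by the method of~\cite{CSS}. Let $\Le$ be
a reflective class of groups. The groupoids whose vertex groups are in $\Le$
form a reflective class of groupoids. Indeed, a connected groupoid is
isomorphic to the product of a group $G$ and an indiscrete groupoid, and its
reflection is obtained by replacing $G$ with $LG$.

Send a simplicial set to the nerve of the reflection of its fundamental
groupoid. This is a homotopy localization. Its local complexes are the Kan
complexes whose components are of the form $K(G,1)$ with $G\in\Le$. Since
homotopy groups of Kan complexes are $\Delta_1$, this class is $\Sigma_k$ or
$\Pi_k$ if $\Le$ is, with the same parameters. Since nerves preserve directed
colimits, the localization is not small if $\Le$ is not. This proves (b) and
the necessity of the cardinals in (a).

For sufficiency, let $\kappa$ be regular and $\delta$-strongly compact, and let
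the local complexes form a $\Sigma_1$ class with parameters in $H_\delta$. Let
$X$ be the colimit of a $\kappa$-directed diagram $D$ of local complexes.
Define $X^n$, $d^l$ and $\varepsilon$ as in the proof of Theorem~\ref{suffone}.
The complexes $X^n$ are local by Lemma~\ref{los}, and the maps $d^l$ make them
a semicosimplicial object. Its homotopy limit $T$ is therefore local. An
$m$-simplex of $T$ is a sequence of maps
$c_n\colon\Delta^m\times\Delta^n\to X^n$ compatible with the cofaces. It
suffices to prove that the map $\varepsilon\colon X\to T$ is a weak equivalence.

Let $c$ be an $m$-simplex of $T$ whose boundary is $\varepsilon b$, where
$b\colon\partial\Delta^m\to X$. Represent $b$ by a map into some $D(i)$, and
represent each $c_n$ by a family of maps
\[
c_n(i_0,\dots,i_n)\colon\Delta^m\times\Delta^n\longrightarrow D(i_n).
\]
The compatibility conditions and the boundary conditions are countably many
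equations, each of which holds almost everywhere. Since $U$ is countably
complete, there is $i_*\ge i$ such that, when the first index is $i_*$, each of
them holds for almost all values of the other indices. Put $b'=c_0(i_*)$, which
extends $b$, and
\[
e_n(i_0,\dots,i_n)=c_{n+1}(i_*,i_0,\dots,i_n).
\]

This defines maps $e_n\colon\Delta^m\times\Delta^{n+1}\to X^n$. On the face
opposite to the vertex $0$, the map $e_n$ restricts to $c_n$. At the vertex $0$
it restricts to the image of $b'$. On the face opposite to the vertex $l+1$ it
restricts to $d^le_{n-1}$, for $n\ge1$. Over $\partial\Delta^m$ it is given by
$b$. Compose $e_n$ with the map $\Delta^n\times\Delta^1\to\Delta^{n+1}$ that
sends $(r,0)$ to $0$ and $(r,1)$ to $r+1$. The resulting maps form a homotopy
in $T$ from $\varepsilon b'$ to $c$, relative to $\partial\Delta^m$. Hence
$\varepsilon$ is a weak equivalence and $X$ is local.
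\end{proof}

\end{document}
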